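\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}\newcommand{\M}{\mathcal M}\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\mR}{\mathbb R}\newcommand{\mC}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}\newcommand{\vs}{\varsigma}
\newcommand{\Topt}{T_{\mathrm{opt}}}\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jo}{\langle\omega\rangle}

\title[Optimal control time for the KdV equation]{The optimal time for the local controllability of the KdV equation at critical lengths}
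\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear Korteweg--de Vries equation on $(0,L)$ with Dirichlet boundary conditions and a small $L^2$ Neumann control on the right. At a critical length $L\notin2\pi\N$, the linearized system has an uncontrollable space $\M$ which rotates with frequencies $p_1,\dots,p_n$, and the nonlinear system is locally controllable only after a positive time. Coron, Koenig, and Nguyen asked for the optimal time. When $\dim\M=2$, we characterize it by a quadratic variational problem and prove that it equals $\pi/p_1$, with at most finitely many exceptions. For a family containing asymptotically one third of all critical lengths, with no restriction on $\dim\M$, we prove that it is the maximal length of an interval on which a nonzero trigonometric polynomial with frequencies $\pm p_m$ can be nonnegative. For all large critical $L\notin2\pi\N$, it lies between $\max_m\pi/p_m$ and $\sum_m\pi/p_m$. The proofs use the Lax pair in Lagrangian variables and a positivity principle for entire functions.
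\end{abstract}

\maketitle

\noindent{\bf Key words:} KdV equation, critical lengths, local controllability, optimal time, Lax pair.

\noindent{\bf AMS subject classification:} 35Q53, 93B05, 93C20, 37K10.

\tableofcontents

\section{Introduction}

\subsection{Introduction and statement of the main results}
This paper concerns the Korteweg--de Vries (KdV) control system
\begin{equation}\label{KdV}\left\{
\begin{array}{cl}
u_t+u_x+u_{xxx}+uu_x=0 & \mbox{ in }(0,T)\times(0,L),\\[4pt]
u(\cdot,0)=u(\cdot,L)=0,\quad u_x(\cdot,L)=h & \mbox{ in }(0,T),\\[4pt]
u(0,\cdot)=u_0 & \mbox{ in }(0,L),
\end{array}\right.
\end{equation}
with real data $u_0\in L^2(0,L)$ and $h\in L^2(0,T)$. The system is \emph{locally exactly controllable in time $T$} if, for every $\eps>0$, any two sufficiently small states $u_0,u_T\in L^2(0,L)$ can be joined in time $T$ by a control with $\|h\|_{L^2}\le\eps$. It is \emph{locally null controllable in time $T$} if this holds for $u_T=0$.

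Rosier \cite{Rosier97} proved local exact controllability in every time when $L$ is outside the set of critical lengths
\[
\cN=\Big\{2\pi\sqrt{(k^2+kl+l^2)/3};\ k,l\in\N_*\Big\}.
\]
For $L\in\cN$, he found that the linearized system has a finite dimensional uncontrollable space $\M$, on which the $L^2$-norm is conserved. Any motion across the orbits in $\M$ is thus due to the nonlinearity. Without control this motion is slow. Chu, Coron, and Shang \cite{CCS15}, Tang, Chu, Shang, and Coron \cite{TCSC18}, and Nguyen \cite{Nguyen21} obtained the decay rate $t^{-1/2}$ for various classes of critical lengths. A natural question is how soon a control can do better.

We recall what is known. Coron and Cr\'epeau \cite{CC04} introduced the power series expansion method for this system. For $L\in\cN\setminus2\pi\N_*$, Cerpa \cite{Cerpa07} (when $\dim\M=2$) and Cerpa and Cr\'epeau \cite{CC09} used it to prove local exact controllability beyond an explicit time $T^>$. Coron, Koenig, and Nguyen \cite{CKN} showed, for a class of lengths and for controls small in $H^1$, that some positive time is necessary. Niu and Xiang \cite{NX} treated the other lengths with $\dim\M\ge2$, for controls small in $H^{4/3}$. Very recently, Zhuo and Liu \cite{ZL} obtained the small-time obstruction for $L^2$ controls at every critical length. For $L\in2\pi\N_*$, they showed that a shifted Dirichlet eigenvalue of the Lax operator satisfies a homogeneous scalar equation along trajectories. This obstructs null controllability in every time, contrary to the conclusion of \cite{CC04}. We therefore only consider
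\[
\cN':=\cN\setminus2\pi\N_*.
\]
For these lengths, \cite[Open problem 1.5]{CKN} asks for the optimal time, and in particular whether it is $T^>$. To our knowledge, it has not been determined for any $L\in\cN'$.

We introduce some notation. For $L\in\cN'$, let $(k_m,l_m)$, $1\le m\le n_L$, be the pairs of integers $k_m>l_m\ge1$ with $k_m^2+k_ml_m+l_m^2=N_L:=3L^2/(4\pi^2)$. Then $\dim\M=2n_L$, and the frequencies of the linear flow on $\M$ are the distinct numbers
\begin{equation}\label{def-p}
p_m=\frac{(2k_m+l_m)(k_m-l_m)(k_m+2l_m)}{(3N_L)^{3/2}}\in\Big(0,\frac2{3\sqrt3}\Big).
\end{equation}
With the ordering $p_1>\dots>p_{n_L}$, one has $T^>=\pi\sum_m(n_L+1-m)/p_m$. Set
\begin{equation}\label{def-Tsharp}
T^\sharp=\sup\Big\{T>0;\ \Re\sum_{m}c_me^{-ip_mt}\ge0\mbox{ in }(0,T)\mbox{ for some }c\in\mC^{n_L}\setminus\{0\}\Big\}.
\end{equation}
Let $\Topt$ be the infimum of the times in which \eqref{KdV} is locally exactly controllable. All our statements remain true if $\Topt$ is defined by local null controllability.

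Here is the main result.

\begin{theorem}\label{thm1}
There is an absolute constant $L_0$ such that, for all $L\in\cN'$ with $L\ge L_0$,
\begin{equation}\label{thm1-cl}
\max_m\frac\pi{p_m}\le\Topt\le T^\sharp\le\sum_m\frac\pi{p_m}.
\end{equation}
Moreover, for these $L$:
\begin{enumerate}
\item[a)] if $\dim\M=2$, then $\Topt=\pi/p_1$;
\item[b)] if $3$ divides $N_L$ and $k_m-l_m\ge L^{1/2}$ for all $m$, then $\Topt=T^\sharp$.
\end{enumerate}
\end{theorem}

\begin{remark}
Infinitely many lengths have $\dim\M=2$ \cite{Cerpa07}. Assertion b) covers asymptotically one third of all critical lengths. Indeed, the number of critical lengths below $X$ is equivalent to $cX^2/\sqrt{\ln X}$ \cite{Bernays}, an integer $3N$ is represented by the form $k^2+kl+l^2$ if and only if $N$ is, and only $O(X^{3/2})$ of these lengths have a pair with $k-l<X^{1/2}$.
\end{remark}

Theorem \ref{thm1} rests on a result valid for every $L\in\cN'$. Denote $\cL=\partial_t+\partial_x+\partial_x^3$. Let $\cF$ be the space of real solutions of the uncontrolled linearized system with values in $\M$. A \emph{loop} in an open interval $I$ is a real function $y\in C^\infty(\mR\times[0,L])$ which satisfies $\cL y=0$ and $y(\cdot,0)=y(\cdot,L)=0$, and vanishes for $t$ outside a compact subset of $I$. The space of these loops is denoted by $\cY(I)$. Set
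\[
Q_\Psi(y)=\frac12\int_\mR\int_0^L\Psi_x\,y^2\,dx\,dt\quad\mbox{ for }\Psi\in\cF,
\]
and
\[
T_*=\sup\Big\{T>0;\ Q_\Psi\ge0\mbox{ on }\cY(0,T)\mbox{ for some }\Psi\in\cF\setminus\{0\}\Big\}.
\]

\begin{theorem}\label{thm2}
Let $L\in\cN'$. Then $0<T_*\le T^\sharp\le\sum_m\pi/p_m$, and the following facts hold.
\begin{enumerate}
\item[i)] If $0<T<T_*$, there exist $\Psi\in\cF\setminus\{0\}$ and $\eps_0,C>0$ such that, whenever $\|u_0\|_{L^2}+\|h\|_{L^2}\le\eps_0$,
\begin{equation}\label{thm2-cl}
\int_0^Lu(T)\Psi(T)\,dx\ge\int_0^Lu_0\Psi(0)\,dx-C\big(\|u_0\|_{L^2}+\|u(T)\|_{L^2}\big)^{3/2}.
\end{equation}
In particular, \eqref{KdV} is not locally null controllable in time $T$.
\item[ii)] If $T>T^\sharp$, or if $\dim\M=2$ and $T>T_*$, then \eqref{KdV} is locally exactly controllable in time $T$, with $\|h\|_{L^2}\le C(\|u_0\|_{L^2}+\|u_T\|_{L^2})^{1/2}$.
\end{enumerate}
Hence $T_*\le\Topt\le T^\sharp$, and $\Topt=T_*$ whenever $\dim\M=2$.
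\end{theorem}

Thus the time $T^>$ is optimal for all but finitely many lengths with $\dim\M=2$. It is never optimal when $\dim\M\ge4$.

\begin{remark}\label{rem-decay}
The norm $\|\Psi(t)\|_{L^2}$ is constant. If $u_0$ is a small positive multiple of $\Psi(0)$, then \eqref{thm2-cl} gives
\[
\|u(T)\|_{L^2}\ge\|u_0\|_{L^2}\big(1-C\|u_0\|_{L^2}^{1/2}\big)
\]
for every small control. So the transition is abrupt in all cases where we determine $\Topt$. Before that time, small controls produce almost no decay of such states. After it, they bring every small state to rest.
\end{remark}

\begin{remark}
We do not compute $L_0$, and we do not treat the time $T=\Topt$ itself. When $\dim\M\ge4$ and b) does not apply, we only obtain bounds. The positivity of $\Topt$ is contained in \cite{ZL}; the point of i) is that it holds up to $T_*$.
\end{remark}

\subsection{Ideas of the analysis and structure of the paper}
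For $\Psi\in\cF$, integration by parts gives
\begin{equation}\label{def-D}
D_\Psi(u):=\int_0^Lu(T)\Psi(T)\,dx-\int_0^Lu_0\Psi(0)\,dx=\frac12\int_0^T\!\!\int_0^L\Psi_xu^2\,dx\,dt.
\end{equation}
Thus $Q_\Psi$ is the second order term of the power series expansion. There are two difficulties.

First, $Q_\Psi$ only controls a negative Sobolev norm of $h$ \cite{CKN,NX}, so the usual remainder estimates are too weak. We write $u$ in terms of the flow of the velocity field $u/3$. This representation is classical in the description of KdV as an Euler equation on the Virasoro group \cite{OK87}. We then integrate the Lax pair \cite{Lax68} along the boundary of $[0,T]\times[0,L]$, at three spectral parameters which share the same time frequency. This expresses $D_\Psi(u)$ as a quadratic form of the new unknown, with an error that is small in the norm which the form controls. A compactness argument gives coercivity for every $T<T_*$.

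Second, one has to compute $T_*$. As in \cite{CKN}, we parametrize loops by the Paley--Wiener theorem. For a single frequency $p$, the form becomes
\[
\Re\int_\mR S(\omega)\hat f(\omega+p/2)\overline{\hat f(\omega-p/2)}\,d\omega.
\]
We observe that it is monotone in the entire function $S$ when $f$ is supported in $[-\pi/(2p),\pi/(2p)]$. The function $S$ need not be positive. We bound it from below by a polynomial of high degree, whose form is nonnegative by a Wirtinger inequality.

The new unknown is constructed in Section \ref{sect-aux}, and the formula for $D_\Psi$ is proved in Section \ref{sect-Lax}. Loops are studied in Section \ref{sect-loops}. Theorems \ref{thm2} and \ref{thm1} are proved in Sections \ref{sect-thm2} and \ref{sect-thm1}. Two elementary lemmas are proved in the appendix.

\section{Construction of auxiliary functions}\label{sect-aux}

Let $L\in\cN'$. The roots of $\kappa-\kappa^3=p_m$ are the nonzero numbers
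\[
(\kappa_{1,m},\kappa_{2,m},\kappa_{3,m})=\frac{2\pi}{3L}\big(-2k_m-l_m,\ k_m-l_m,\ k_m+2l_m\big).
\]
They satisfy $e^{i\kappa_{j,m}L}=\zeta_m:=e^{2\pi i(k_m-l_m)/3}$ for $j=1,2,3$. Set
\begin{equation}\label{def-psi}
\psi_m(x)=-\sum_{j=1}^3\frac{e^{i\kappa_{j,m}x}}{3\kappa_{j,m}^2-1},\qquad\Psi_m(t,x)=e^{-ip_mt}\psi_m(x).
\end{equation}
Then $\psi_m$ and $\psi_m'$ vanish at $0$ and $L$, $\psi_m''(0)=1$, and $\psi_m''(L)=\zeta_m$. One has $\cF=\{\Re\sum c_m\Psi_m;\ c\in\mC^{n_L}\}$ and $\M=\{\Psi(t);\ \Psi\in\cF\}$ for every $t$.

We use the following known facts.
\begin{enumerate}
\item[(F1)] For small $(u_0,h)$, system \eqref{KdV} has a unique solution in $X_T=C([0,T];L^2)\cap L^2(0,T;H^1)$ \cite{Rosier97,CC04}. It is the fixed point of a contraction with a bounded bilinear term, so it depends analytically on $(u_0,h)$. It is smooth if $u_0\in C_c^\infty(0,L)$ and $h\in C_c^\infty(0,T)$ \cite{BSZ03}.
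\item[(F2)] For $\omega\in\mC$, the equation $v'''+v'=i\omega v$ has a nonzero solution with $v=v'=0$ at $0$ and $L$ if and only if $\omega=\pm p_m$ for some $m$. The linearized system joins any two states of $\M^\perp$ in any positive time \cite{Rosier97,Cerpa07,CC09}.
\end{enumerate}

In this section and the next, $u$ is a smooth solution of \eqref{KdV} and
\[
\eps=\|u\|_{X_T},\qquad\delta=\|u(0)\|_{L^2}+\|u(T)\|_{L^2}.
\]
We assume that $\eps$ is small. Up to Section \ref{sect-thm2}, implicit constants depend only on $L$, $T$, and $\Psi$. We write $L^pH^s$ for $L^p(0,T;H^s(0,L))$ and $[g]=g|_{x=L}-g|_{x=0}$.

\begin{lemma}\label{lem-theta}
There is a smooth real function $\theta$ on $[0,T]\times[0,L]$ with $\|\theta(0)\|_{H^2}\lesssim\|u_0\|_{L^2}$ such that
\begin{equation}\label{eq-theta}
\theta_t+\tfrac13(u\theta_x+u_x)=0,\qquad u=3\theta_{xx}-\tfrac32\theta_x^2+\tfrac32(e^{2\theta}-1).
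\end{equation}
The functions $\phi(t,x)=\int_0^x(e^{\theta(t,x')}-1)\,dx'$ and $\rho=2\cosh\theta-2$ satisfy
\begin{gather}
\phi_t=-\tfrac13ue^\theta,\qquad\cL\phi=R:=\tfrac32e^\theta\theta_x^2-\tfrac32\phi_x^2-\tfrac12\phi_x^3,\label{eq-phi}\\
\rho_t=\big(e^{-\theta}\theta_x^2+\rho-\tfrac23u\sinh\theta\big)_x.\label{eq-rho}
\end{gather}
\end{lemma}

\begin{proof}
At $t=0$, solve the second equation of \eqref{eq-theta} with $\theta(0,0)=\theta_x(0,0)=0$. By Gronwall's lemma, the solution exists on $[0,L]$ and has the stated bound. Extend it to $t>0$ by the first equation. This is possible because the flow of $u/3$ preserves $[0,L]$.

Let $\tilde u$ be the right-hand side of the second equation, and let $D=\partial_t+\frac13u\partial_x$. We have
\[
3D\theta=-u_x,\qquad3D\theta_x=-u_{xx}-u_x\theta_x,\qquad3D\theta_{xx}=-u_{xxx}-u_{xx}\theta_x-2u_x\theta_{xx}.
\]
Hence $D\tilde u=-u_{xxx}-u_x-\frac23u_x\tilde u$. The KdV equation reads $Du=-u_{xxx}-u_x-\frac23u_xu$, so $\tilde u=u$.

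Since $(e^\theta)_t=-\frac13(ue^\theta)_x$, the first identity of \eqref{eq-phi} holds. The second follows from $\phi_{xxx}=e^\theta(\theta_{xx}+\theta_x^2)$ and \eqref{eq-theta}. Finally,
\[
(e^{-\theta})_t=\tfrac13(ue^{-\theta})_x+\tfrac23ue^{-\theta}\theta_x\quad\mbox{ and }\quad\tfrac23ue^{-\theta}\theta_x=(e^{-\theta}\theta_x^2+\rho)_x,
\]
which gives \eqref{eq-rho}.
\end{proof}

Denote
\[
\eta=\|\theta\|_{L^2L^2},\qquad K=\|\theta\|_{L^2H^1}+\delta,\qquad\sigma_0=\theta_x(\cdot,0),\qquad\sigma_L=\theta_x(\cdot,L).
\]

\begin{lemma}\label{lem-est}
We have
\begin{gather}
\|\theta\|_{L^\infty H^2}+\|\theta\|_{L^2H^3}\lesssim\eps,\label{est1}\\
\|R\|_{L^1L^1}\lesssim K^2\lesssim\eps(\eta+\delta),\qquad K^3+\delta K\lesssim\eps\eta^2+\delta^{3/2},\label{est2}\\
\|\phi(0)\|_{H^3}+\|\phi(\cdot,L)\|_{L^\infty}\lesssim\delta,\quad\|\phi(T)\|_{H^3}\lesssim\eta+\delta,\quad\|(\phi_x+\phi_{xxx})(T)\|_{L^2}\lesssim\eta^2+\delta,\label{est3}\\
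\|\sigma_0\|_{L^2}+\|\sigma_L\|_{L^2}+\|\theta\|_{L^\infty L^2}\lesssim K\lesssim\|\sigma_0\|_{L^2}+\eta+\delta.\label{est4}
\end{gather}
\end{lemma}

\begin{proof}
As long as $\|\theta(t)\|_{C^1}\le1$, the norms $\|\phi(t)\|_{H^{j+1}}$ and $\|\theta(t)\|_{H^j}$ are comparable for $j\le2$. Moreover, \eqref{eq-theta} gives $\|\theta_{xx}\|_{L^2}\lesssim\|u\|_{L^2}+\|\theta\|_{H^1}$. By interpolation,
\begin{equation}\label{ell}
\|\phi(t)\|_{H^3}\lesssim\|u(t)\|_{L^2}+\|\phi(t)\|_{H^{-2}}.
\end{equation}
The first identity of \eqref{eq-phi} gives $\|\phi(t)\|_{L^2}\lesssim\eps$. A continuity argument now yields the first bound of \eqref{est1}. The second follows by differentiating the formula for $u$ in \eqref{eq-theta}.

The bound on $R$ is immediate. The rest of \eqref{est2} follows from
\[
\|\theta\|_{L^2H^1}^2\lesssim\eta\|\theta\|_{L^2H^2},\qquad\|\theta\|_{L^2H^1}^3\lesssim\eta^2\|\theta\|_{L^2H^3},\qquad\delta K\le\delta^{3/2}+K^3.
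\]
By \eqref{eq-phi}, $\phi(\cdot,L)$ is constant and $\|\phi_t\|_{L^1H^{-2}}\lesssim\eta+K^2\lesssim\eta+\delta$. Together with \eqref{ell} and $\phi_x+\phi_{xxx}=R+\frac13ue^\theta$, this gives \eqref{est3}.

We turn to \eqref{est4}. For every $x$, one has $\|\theta(\cdot,x)\|_{L^2}^2\lesssim\eta K$. Integrating \eqref{eq-rho} over the rectangle, we get
\[
\|\sigma_L\|_{L^2}^2\lesssim\|\sigma_0\|_{L^2}^2+\eta K+\delta^2.
\]
Next, multiply \eqref{eq-rho} by $L-x$, integrate, and replace $u$ using \eqref{eq-theta}. After an integration by parts,
\[
\Big|L\int_0^Te^{-\theta(t,0)}\sigma_0^2\,dt-3\int_0^T\!\!\int_0^L\theta_x^2\cosh\theta\Big|\lesssim\eta K+\delta^2+(\eta K)^{1/2}\big(\|\sigma_0\|_{L^2}+\|\sigma_L\|_{L^2}\big).
\]
By Young's inequality, these two estimates imply $\|\sigma_0\|_{L^2}+\|\sigma_L\|_{L^2}\lesssim K\lesssim\|\sigma_0\|_{L^2}+\eta+\delta$. Integrating \eqref{eq-rho} over $(0,t)\times(0,L)$ then gives $\|\theta(t)\|_{L^2}\lesssim K$.
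\end{proof}

\section{Properties of auxiliary functions}\label{sect-Lax}

The goal of this section is Proposition \ref{pro-drift}, which expresses $D_\Psi(u)$ in terms of $\phi$. We begin with a boundary formula.

\begin{lemma}\label{lem-Lax}
Set $J=e^{-\theta}\theta_x^2-\theta_x(T,\cdot)\theta_x$. For $\Psi\in\cF$, we have
\[
D_\Psi(u)=-\frac32\int_0^T[\Psi_{xx}J]\,dt+O(K^3+\delta K).
\]
\end{lemma}

\begin{proof}
By linearity, it suffices to treat the complex function $\Psi=\Psi_m$. Write $p=p_m$, $\kappa=\kappa_{j,m}$, and $\lambda=1/\kappa$, so that $\kappa^2-1=-p\lambda$. The KdV equation is the compatibility condition of the system
\begin{equation}\label{Lax}
\xi_{xx}=-\Big(\frac{\kappa^2}4+\frac u6\Big)\xi,\qquad\xi_t=\Big(\kappa^2-1-\frac u3\Big)\xi_x+\frac{u_x}6\xi.
\end{equation}
For real solutions $\xi$, set $v=\kappa\xi/2+i\xi_x$. The $\mR$-linear maps $\cS_t:v(t,0)\mapsto v(t,L)$ and $\cT_x:v(0,x)\mapsto v(T,x)$ of $\mC$ satisfy
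\begin{equation}\label{flat}
\cT_L\cS_0=\cS_T\cT_0.
\end{equation}
We write an $\mR$-linear map $A$ as $z\mapsto a(A)z+b(A)\bar z$. Then
\begin{equation}\label{compose}
a(AA')=a(A)a(A')+b(A)\overline{b(A')},\qquad b(AA')=a(A)b(A')+b(A)\overline{a(A')}.
\end{equation}

\noindent{\it Step 1: The sides $t=0$ and $t=T$.} We have $v_x=-\frac{i\kappa}2v-\frac{i\lambda}6u(v+\bar v)$. For $t\in\{0,T\}$, Duhamel's formula gives
\begin{equation}\label{St}
a(\cS_t)=e^{-i\kappa L/2}+O(\delta),\qquad b(\cS_t)=-\frac{i\lambda}6e^{-i\kappa L/2}\int_0^Lu(t)e^{i\kappa x}\,dx+O(\delta^2).
\end{equation}

\noindent{\it Step 2: The sides $x=0$ and $x=L$.} Fix such an $x$ and write $\sigma=\theta_x(\cdot,x)$. Define
\[
z=z_1+iz_2=\Gamma_tv:=e^{\theta/2}\frac{\kappa\xi}2+ie^{-\theta/2}\Big(\xi_x+\frac{\sigma\xi}2\Big).
\]
We have
\[
a(\Gamma_t)=\cosh\frac\theta2+\frac i2\lambda\sigma e^{-\theta/2},\qquad b(\Gamma_t)=\sinh\frac\theta2+\frac i2\lambda\sigma e^{-\theta/2}.
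\]
Since $\det\Gamma_t=1$, the coefficients of $\Gamma_t^{-1}$ are $\overline{a(\Gamma_t)}$ and $-b(\Gamma_t)$.

On this side, $u=0$, $3\theta_t=-u_x$, and $3\sigma_t=-u_{xx}-u_x\sigma$. When we differentiate $z$ using \eqref{Lax}, the terms containing $u_x$ and $u_{xx}$ cancel, and we obtain
\[
z_1'=\frac p2\big(\lambda\sigma z_1-e^\theta z_2\big),\qquad z_2'=\frac p2\big(e^{-\theta}(1+\lambda^2\sigma^2)z_1-\lambda\sigma z_2\big).
\]
Equivalently, $z'=i(p/2+g_1)z+g_2\bar z$, where
\[
g_1=\frac p2\Big(\cosh\theta-1+\frac12\lambda^2e^{-\theta}\sigma^2\Big),\qquad g_2=\frac p2\Big(\lambda\sigma-i\sinh\theta+\frac i2\lambda^2e^{-\theta}\sigma^2\Big).
\]
By \eqref{est4}, $\|g_1\|_{L^1}\lesssim K^2$ and $\|g_2\|_{L^1}\lesssim K$. In the Duhamel series of $\cZ:z(0)\mapsto z(T)$, the terms of $a(\cZ)$ contain an even number of factors $g_2$ or $\bar g_2$, and those of $b(\cZ)$ contain an odd number. Hence
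\[
a(\cZ)=e^{ipT/2}+O(K^2),\qquad b(\cZ)=e^{ipT/2}\int_0^Te^{-ipt}g_2\,dt+O(K^3).
\]
Now $\cT_x=\Gamma_T^{-1}\cZ\Gamma_0$. By \eqref{est3}, $|\theta|+|\sigma|$ is $O(\delta)$ at $t=0$ and $O(K)$ at $t=T$. It follows from \eqref{compose} that $a(\cT_x)=e^{ipT/2}+O(K)$ and
\[
b(\cT_x)=\Big(1-\frac i2\lambda\sigma(T)\Big)b(\cZ)+e^{ipT/2}b(\Gamma_0)-e^{-ipT/2}b(\Gamma_T)+O(K^3+\delta K).
\]
Therefore,
\begin{equation}\label{Tx}
b(\cT_x)=e^{ipT/2}\Big(A_x+A_x'\lambda+\frac{ip}4\lambda^2I_x\Big)+O(K^3+\delta K),\qquad I_x:=\int_0^Te^{-ipt}J(t,x)\,dt,
\end{equation}
where $A_x$ and $A_x'$ are $O(K)$ and do not depend on $j$.

\smallskip
\noindent{\it Step 3: Conclusion.} Take the coefficient $b$ in \eqref{flat}, and use \eqref{St}, \eqref{Tx}, and $e^{i\kappa L}=\zeta_m$. We obtain
\[
\int_0^Lue^{i(\kappa x-pt)}\,dx\,\Big|_{t=0}^{t=T}=A+A'\kappa-\frac32(1-\kappa^2)(\zeta_mI_L-I_0)+O(K^3+\delta K),
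\]
with $A$ and $A'$ independent of $j$. Multiply by $c_j=-1/(3\kappa_{j,m}^2-1)$ and sum over $j$. Since $\sum c_j=\sum c_j\kappa_{j,m}=0$ and $\sum c_j\kappa_{j,m}^2=-1$, the conclusion follows.
\end{proof}

Since $N_L\equiv(k_m-l_m)^2$ modulo $3$, there are two cases.
\begin{itemize}
\item Case A: $3\nmid N_L$. Then $\zeta_m\neq1$ for all $m$.
\item Case B: $3\mid N_L$. Then $\zeta_m=1$ for all $m$.
\end{itemize}
Given $\Psi\in\cF$ and a function $\phi$, denote $\alpha_0=\Psi_{xx}(\cdot,0)$, $\alpha_L=\Psi_{xx}(\cdot,L)$, and $s=\phi_{xx}(\cdot,0)$. Define
\begin{multline}\label{def-B}
B_\Psi(\phi)=\frac32\int_0^T(\alpha_0-\alpha_L)\,s\,\big(s-s(T)\big)\,dt\\
+\frac32\int_0^T\alpha_L'\int_0^L\Big(\phi_x\big(\phi_x-\phi_x(T)\big)-\phi\big(\phi-\phi(T)\big)\Big)\,dx\,dt.
\end{multline}
The first integral vanishes in Case B. We also set
\[
\begin{array}{llll}
w_\Psi=\frac32(\alpha_0-\alpha_L), & P(\phi)=s^2, & \|\phi\|_*^2=\|\phi_x\|_{L^2L^2}^2+\|s\|_{L^2}^2 & \mbox{in Case A},\\[6pt]
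w_\Psi=\frac32\alpha_L', & P(\phi)=\int_0^L\phi_x^2\,dx, & \|\phi\|_*^2=\|\phi_x\|_{L^2L^2}^2 & \mbox{in Case B}.
\end{array}
\]
The principal part of $B_\Psi(\phi)$ is $\int_0^Tw_\Psi P(\phi)\,dt$. In both cases, $\Psi\mapsto w_\Psi$ is an isomorphism from $\cF$ onto the space of functions $\Re\sum c_me^{-ip_mt}$, and it commutes with time translations.

\begin{proposition}\label{pro-drift}
With $\phi$ as in Lemma \ref{lem-theta}, we have
\[
D_\Psi(u)=B_\Psi(\phi)+O\big(\eps\|\phi\|_*^2+\delta^{3/2}\big).
\]
\end{proposition}

\begin{proof}
By \eqref{est2}, errors of size $K^3+\delta K$ are acceptable. In Lemma \ref{lem-Lax}, write
\[
-[\Psi_{xx}J]=(\alpha_0-\alpha_L)J(\cdot,0)-\alpha_L[J].
\]
The first term only occurs in Case A. As $s=e^{\theta(\cdot,0)}\sigma_0$, it gives the first integral of \eqref{def-B} up to $O(\eps K^2)$. In this case $K\lesssim\|\phi\|_*+\delta$ by \eqref{est4}.

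For the second term, let $c=\sigma_0(T)=O(K)$. By \eqref{est3},
\begin{equation}\label{const}
(\phi_{xx}+\phi)(T,x)=c+O(K^2+\delta)\mbox{ in }[0,L],\qquad\sigma_L(T)=c+O(K^2+\delta).
\end{equation}
Set $e(t)=\int_0^L(\rho-\phi^2+c\phi)\,dx$. From \eqref{eq-phi} and \eqref{eq-rho}, we have
\[
e'=[e^{-\theta}\theta_x^2-c\phi_{xx}]+[\rho-\phi_x^2]+[\phi^2+2\phi\phi_{xx}-c\phi]+\int_0^L(c-2\phi)R\,dx.
\]
Here $\rho-\phi_x^2=O(|\theta|^3)$, and
\[
\int_0^T\|\theta(t)\|_{L^\infty}^3\,dt\lesssim\|\theta\|_{L^\infty L^2}\|\theta\|_{L^2H^1}^2\lesssim K^3.
\]
Moreover, $\phi=O(K)$ everywhere and $\phi=O(\delta)$ for $x\in\{0,L\}$. Using Lemma \ref{lem-est} and \eqref{const}, we get $\|e'-[J]\|_{L^1(0,T)}\lesssim K^3+\delta K$.

Let $\tilde e(t)$ be the inner integral in the second line of \eqref{def-B}. An integration by parts in $x$ and \eqref{const} give
\[
|e(t)-\tilde e(t)|\lesssim\|\theta(t)\|_{L^\infty}^3+K^3+\delta K.
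\]
Since $\tilde e(T)=0$ and $\tilde e(0)=O(\delta K)$, both $e(0)$ and $e(T)$ are $O(K^3+\delta K)$. Therefore,
\[
-\int_0^T\alpha_L[J]\,dt=\int_0^T\alpha_L'\,\tilde e\,dt+O(K^3+\delta K).
\]
The proof is complete.
\end{proof}

\section{Useful properties related to loops}\label{sect-loops}

The main result of this section is Proposition \ref{pro-coer}. The definitions and lemmas stated for $(0,T)$ apply to any bounded interval by translation.

Every open interval carries a nonzero loop. Indeed, by (F2) one can go from $0$ to a nonzero state and back in a short time, and then mollify in $t$. Smoothness in $x$ follows from the equation. For a loop $y$, set
\[
\phi_y(t,x)=-\frac13\int_{-\infty}^ty(t',x)\,dt'.
\]

\begin{lemma}\label{lem-loop}
For $y\in\cY(0,T)$, we have $Q_\Psi(y)=B_\Psi(\phi_y)$ and $\|\phi_y(T)\|_{H^3}\lesssim\|\phi_y\|_*$. In Case A, we also have $\|\phi_y\|_{L^2H^2}\lesssim\|\phi_y\|_*$.
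\end{lemma}

\begin{proof}
Let $u^r$ solve \eqref{KdV} with $u_0=0$ and $h=ry_x(\cdot,L)$, and let $\phi^r$ be given by Lemma \ref{lem-theta}. By (F1), $u^r=ry+O(r^2)$ in $X_T$, so $\delta=O(r^2)$. The first identity of \eqref{eq-phi} shows that $\phi^r/r\to\phi_y$ in $C^1([0,T];L^2)$ as $r\to0_+$. The second then gives convergence in $C([0,T];H^3)$. It remains to pass to the limit in \eqref{def-D}, Proposition \ref{pro-drift}, \eqref{est3}, and \eqref{est4}.
\end{proof}

\begin{definition}
A sequence $(\phi_n)$ of smooth real functions on $[0,T]\times[0,L]$ is \emph{admissible} if
\begin{itemize}
\item $\|\phi_n\|_*=1$ and, in Case A, $(\phi_n)$ is bounded in $L^2H^2$;
\item $\cL\phi_n\to0$ in $L^1L^1$, $\phi_n(\cdot,0)=0$, and $\phi_n(\cdot,L)\to0$ uniformly;
\item $\phi_n(0)\to0$ in $H^3$, $(\phi_n(T))$ is bounded in $H^3$, and $(\partial_x+\partial_x^3)\phi_n(T)\to0$ in $L^2$.
\end{itemize}
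\end{definition}

By Lemma \ref{lem-loop}, $(\phi_{y_n})$ is admissible if $y_n\in\cY(0,T)$ and $\|\phi_{y_n}\|_*=1$.

Let $(\phi_n)$ be admissible. Extend $\phi_n$ by $\phi_n(0)$ for $t<0$ and by $\phi_n(T)$ for $t>T$. Then $\cL\phi_n\to0$ in $L^1_\loc(\mR;L^1)$. Along a subsequence, $\phi_n\rightharpoonup\phi$ in $L^2_\loc(\mR;H^1)$, $\phi_n(T)$ converges in $C^2$, and, in Case A, $\phi_{n,xx}(\cdot,0)\rightharpoonup s$ in $L^2_\loc(\mR)$. We call $\phi$ a \emph{limit} of $(\phi_n)$.

A limit satisfies $\cL\phi=0$ and the Dirichlet conditions. In particular, it is continuous in $t$ with values in $H^{-2}$. It equals $0$ for $t\le0$ and $\lim\phi_n(T)$ for $t\ge T$. In Case A, the quantities $B_\Psi(\phi)$, $P(\phi)$, and $\|\phi\|_*$ are defined using the weak limit $s$. All convolutions below are in $t$.

\begin{lemma}\label{lem-comp}
Let $\phi$ be a limit of an admissible sequence. For $\chi\in C_c^\infty(-\tau,\tau)$, we have $\chi*\phi=\phi_y$ with $y=-3\chi'*\phi\in\cY(-\tau,T+\tau)$. In Case A, $\chi*s=(\chi*\phi)_{xx}(\cdot,0)$, so that $\phi$ determines $s$. Moreover, along the subsequence,
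\begin{equation}\label{split}
B_\Psi(\phi_n)=B_\Psi(\phi)+\int_0^Tw_\Psi P(\phi_n-\phi)\,dt+o(1),\qquad1=\|\phi\|_*^2+\int_0^TP(\phi_n-\phi)\,dt+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi*\phi$ is smooth by the equation, which gives the first claim. The sequence $(\partial_t\phi_n)$ is bounded in $L^1_\loc(\mR;H^{-2})$. By the Aubin--Lions lemma \cite[Corollary 4]{Simon87}, $\phi_n\to\phi$ in $L^2_\loc(\mR;L^2)$, and in $L^2_\loc(\mR;H^1)$ in Case A. Thus all terms of $B_\Psi(\phi_n)$ and $\|\phi_n\|_*^2$ converge, except possibly those containing $P(\phi_n)$. Expanding the square in these terms gives \eqref{split}.

Finally, $(\partial_x+\partial_x^3)(\chi*\phi_n)=\chi*\cL\phi_n-\chi'*\phi_n$. Hence $(\chi*\phi_n)(t)$ converges in $W^{3,1}(0,L)\subset C^2([0,L])$ for each $t$. This identifies $\chi*s$.
\end{proof}

We write $Q_\Psi(y,\tilde y)$ for the symmetric bilinear form of $Q_\Psi$.

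\begin{lemma}\label{lem-conc}
Let $t_0\in(0,T)$ and $y_n\in\cY(t_0-1/n,t_0+1/n)$ with $\|\phi_{y_n}\|_*=1$. Then, for all $\Psi\in\cF$ and $y\in\cY(0,T)$,
\[
Q_\Psi(y_n)\to w_\Psi(t_0)\quad\mbox{ and }\quad Q_\Psi(y_n,y)\to0.
\]
In particular, if $Q_\Psi\ge0$ on $\cY(I)$, then $w_\Psi\ge0$ in $I$.
\end{lemma}

\begin{proof}
Any limit of $(\phi_{y_n})$ vanishes for $t<t_0$ and is independent of $t$ for $t>t_0$. By continuity, it is $0$. Thus $\phi_{y_n}(T)\to0$ in $C^2$, and \eqref{split} shows that $P(\phi_{y_n})\,dt$ tends to the Dirac mass at $t_0$. The first limit follows from \eqref{split}. The second follows from Lemma \ref{lem-loop} and the weak convergences.
\end{proof}

\begin{proposition}\label{pro-coer}
Let $0<T<T_*$. There exists $\Psi\in\cF\setminus\{0\}$ such that $\liminf B_\Psi(\phi_n)>0$ for every admissible sequence $(\phi_n)$.
\end{proposition}

\begin{proof}
Choose $\tau>0$ and $\Psi^0\in\cF\setminus\{0\}$ with $Q_{\Psi^0}\ge0$ on $\cY(-3\tau,T+3\tau)$. Set
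\[
\Psi^1=\int_{-\tau}^\tau\Psi^0(\cdot+r)\,dr,\qquad\Psi=\int_{-\tau}^\tau\Psi^1(\cdot+r)\,dr.
\]
Then
\begin{equation}\label{average}
Q_\Psi(y)=\int_{-\tau}^\tau Q_{\Psi^1}\big(y(\cdot-r)\big)\,dr,
\end{equation}
and the same relation links $Q_{\Psi^1}$ to $Q_{\Psi^0}$. Hence $Q_{\Psi^1}\ge0$ on $\cY(-2\tau,T+2\tau)$ and $Q_\Psi\ge0$ on $\cY(-\tau,T+\tau)$. The function $w_{\Psi^0}$ is analytic and not identically zero. It is nonnegative in $(-3\tau,T+3\tau)$ by Lemma \ref{lem-conc}. Therefore $w_{\Psi^1}>0$ in $[-2\tau,T+2\tau]$ and $w_\Psi>0$ in $[0,T]$.

The set $V=\{y\in\cY(-2\tau,T+2\tau);\ Q_{\Psi^1}(y)=0\}$ is a vector space, and we claim that it is finite dimensional. Otherwise it would contain loops $y_n$ with $(\phi_{y_n})$ orthonormal for the norm $\|\cdot\|_*$ of that interval. This sequence is admissible with limit $0$. Then \eqref{split} gives $\liminf Q_{\Psi^1}(y_n)\ge\min w_{\Psi^1}>0$, which is absurd.

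Assume now that, along a subsequence, an admissible $(\phi_n)$ has a limit $\phi$ and $\lim B_\Psi(\phi_n)\le0$. Let $(\chi_j)$ be an approximate identity and $y_j=-3\chi_j'*\phi$. Apply Lemma \ref{lem-loop} in $(-\tau,T+\tau)$ and Lemma \ref{lem-comp}. Since the integrands of \eqref{def-B} for $\phi$ vanish outside $(0,T)$, we obtain
\[
0\le Q_\Psi(y_j)\to B_\Psi(\phi).
\]
By \eqref{split}, it follows that $B_\Psi(\phi)=0$ and $\|\phi\|_*=1$.

Let $\chi\in C_c^\infty(-\tau,\tau)$ be real. The triangle inequality for the seminorm $Q_{\Psi^1}^{1/2}$, the Cauchy--Schwarz inequality, and \eqref{average} give
\[
Q_{\Psi^1}(\chi*y_j)\le\|\chi\|_{L^2}^2Q_\Psi(y_j)\to0.
\]
Hence $\chi'*\phi\in V$. The functions $\chi'*\phi$ thus form a finite dimensional space which is invariant under $\partial_t$. They have compact support in $t$, so they all vanish. Therefore $\phi_t=0$ and $\phi=0$. This contradicts $\|\phi\|_*=1$.
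\end{proof}

\section{The quadratic threshold - Proof of Theorem \ref{thm2}}\label{sect-thm2}

Lemma \ref{lem-conc} gives $T_*\le T^\sharp$. It also shows that, if $w_\Psi(t_0)>0$, then $Q_\Psi\ge0$ on the loops of a small interval around $t_0$. Thus $T_*>0$.

The bound $T^\sharp\le\sum\pi/p_m$ is known, see \cite{KO}, and we recall the reason. Every $w=\Re\sum c_me^{-ip_mt}$ satisfies
\[
\sum_{A\subset\{1,\dots,n_L\}}w\Big(t+\sum_{m\in A}\frac\pi{p_m}\Big)=0.
\]
If $w\ge0$ on an interval longer than $\sum\pi/p_m$, then $w$ vanishes on a subinterval, and hence identically.

\subsection{Proof of i)}
Take $\Psi$ from Proposition \ref{pro-coer}. By (F1) and density, it suffices to consider smooth solutions. If \eqref{thm2-cl} fails, there are smooth solutions $u_n$ with $\eps_n\to0$ and $D_\Psi(u_n)<-n\delta_n^{3/2}$.

Let $\phi_n$ be given by Lemma \ref{lem-theta}, and set $\nu_n=\|\phi_n\|_*$. Then $\eta_n\lesssim\nu_n\lesssim\eps_n$. Proposition \ref{pro-drift} and \eqref{est3} give $|D_\Psi(u_n)|\lesssim\nu_n^2+\delta_n^{3/2}$. Hence $\nu_n>0$ for large $n$ and $\delta_n^{3/2}=o(\nu_n^2)$. In particular, $\delta_n=o(\nu_n)$. By Lemma \ref{lem-est}, the sequence $(\phi_n/\nu_n)$ is admissible. Proposition \ref{pro-drift} yields $\limsup B_\Psi(\phi_n/\nu_n)\le0$, which contradicts Proposition \ref{pro-coer}.

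This proves \eqref{thm2-cl}. The failure of null controllability follows as in Remark \ref{rem-decay}. \qed

\subsection{Proof of ii)}
We look for a regular zero of the second order term, as is usual in geometric control theory, see \cite[Chapter 20]{AS04}. The use of short loops at different times is the rotation argument of \cite{Cerpa07,CC09}. Define $q(y),W(t)\in\cF^*$ by
\[
q(y)(\Psi)=Q_\Psi(y),\qquad W(t)(\Psi)=w_\Psi(t).
\]

\noindent{\it Step 1: The set $q(\cY(0,T))$ is dense in $\cF^*$.} Loops with disjoint supports are orthogonal for every $Q_\Psi$. By Lemma \ref{lem-conc}, the closure of $q(\cY(0,T))$ thus contains the convex cone generated by the $W(t)$, $0<t<T$. If $T>T^\sharp$, this cone lies in no closed half-space, so it is $\cF^*$.

If $\dim\M=2$, we use Dines' theorem \cite{Dines}: the image of a real vector space under a pair of quadratic forms is convex. For $T>T_*$, the convex cone $q(\cY(0,T))$ lies in no closed half-space, so it is $\cF^*$.

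\smallskip
\noindent{\it Step 2: A regular zero.} Let $d=\dim\M$. Choose $t_1,\dots,t_d\in(0,T)$ such that the $W(t_i)$ form a basis of $\cF^*$. By Step 1, there is a loop $y_0$ with $q(y_0)=-\sum c_iW(t_i)$ and all $c_i>0$. Let $y_{i,n}$ be as in Lemma \ref{lem-conc} at the point $t_i$. The polynomial maps
\[
\mR^d\ni a\longmapsto q\Big(y_0+\sum_ia_iy_{i,n}\Big)
\]
converge to $\sum(a_i^2-c_i)W(t_i)$, which has a nondegenerate zero. Fixing $n$ large, we obtain an affine family $y(a)\in\cY(0,T)$ such that $a\mapsto q(y(a))$ has a nondegenerate zero $a_*$.

\smallskip
\noindent{\it Step 3: Conclusion.} Let $\mathcal E(u_0,h)=u(T)$, and let $\Lambda=\partial_h\mathcal E(0,0)$. By (F2), the range of $\Lambda$ is $\M^\perp$. The control $h_a=y(a)_x(\cdot,L)$ satisfies $\Lambda h_a=0$. By (F1), the map
\[
\Phi(r,a,g,v_0)=r^{-2}\mathcal E(r^2v_0,\ rh_a+r^2g)
\]
therefore extends smoothly to $r=0$, with $\Phi(0,a,g,0)=\Lambda g+\mathcal E_2(a)$ for some polynomial map $\mathcal E_2$. By \eqref{def-D},
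\[
\int_0^L\mathcal E_2(a)\Psi(T)\,dx=Q_\Psi(y(a))\quad\mbox{ for }\Psi\in\cF.
\]
Thus $\mathcal E_2(a_*)\in\M^\perp$, and $\Phi(0,a_*,g_*,0)=0$ for some $g_*$. At this point, the differential of $\Phi$ with respect to $(a,g)$ is onto $L^2(0,L)$. By the implicit function theorem, the equation $\Phi(r,a,g,v_0)=v_T$ has a solution near $(a_*,g_*)$ for all small $(r,v_0,v_T)$. It remains to take $r=C(\|u_0\|_{L^2}+\|u_T\|_{L^2})^{1/2}$ with $C$ large, $v_0=u_0/r^2$, and $v_T=u_T/r^2$. \qed

\section{The value of the optimal time - Proof of Theorem \ref{thm1}}\label{sect-thm1}

By Theorem \ref{thm2}, Theorem \ref{thm1} follows from two lower bounds for $T_*$.

\begin{proposition}\label{pro-one}
If $L\in\cN'$ is large enough, then $T_*\ge\pi/p_m$ for all $m$.
\end{proposition}

\begin{proposition}\label{pro-many}
If $L\in\cN'$ is large enough, $3\mid N_L$, and $k_m-l_m\ge L^{1/2}$ for all $m$, then $T_*\ge T^\sharp$.
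\end{proposition}

In this section all constants are absolute. The number $n_L$ is at most the number of divisors of $N_L$, so $n_L\le L^{1/100}$ for large $L$. We write $\jo=1+|\omega|$ and $\hat f(\omega)=\int e^{i\omega t}f(t)\,dt$. We fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$, $\int\chi=1$, and $|\chi^{(j)}|\le C^{j+1}j!^2$. Then $|\hat\chi(\omega)|\le Ce^{-c|\omega|^{1/2}}$ on $\mR$.

\subsection{Some useful lemmas}
For $\omega\in\mC$, let $G(\omega,\cdot)$ solve $G'''+G'=i\omega G$ with $G(0)=G'(0)=0$ and $G''(0)=1$. If $\kappa_1,\kappa_2,\kappa_3$ are the roots of $\kappa-\kappa^3=\omega$, then
\[
G(\omega,x)=-\sum_j\frac{e^{i\kappa_jx}}{3\kappa_j^2-1}.
\]
In particular, $G(p_m,\cdot)=\psi_m$. Up to sign, $G$ is the second divided difference of $\kappa\mapsto e^{i\kappa x}$ at these roots. Hence
\begin{equation}\label{G-bound}
\|G(\omega,\cdot)\|_{C^2([0,L])}\le CL^2\jo\,e^{L\max_j|\Im\kappa_j|}\le e^{CL\jo^{1/3}}.
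\end{equation}
Set
\[
\Xi_0(\omega)=G(\omega,L),\qquad\Xi(\omega)=G_x(\omega,L),\qquad\Pi(\omega)=\prod_m(\omega^2-p_m^2),\qquad Z=\frac{\Xi G-\Xi_0G_x}\Pi.
\]
By (F2), the common zeros of $\Xi_0$ and $\Xi$ are the $\pm p_m$, so $Z$ is entire in $\omega$. These zeros are simple for $\Xi_0$, because $|\Xi_0'(\pm p_m)|=L\sum_j(3\kappa_{j,m}^2-1)^{-2}$.

The function $G_x^2-GG_{xx}$ solves the Cauchy problem which defines $G(-\omega,\cdot)$. For real $\omega$, it therefore equals $\overline G$, and
\begin{equation}\label{Z-trace}
Z(\omega,0)=Z(\omega,L)=0,\qquad Z_{xx}(\omega,0)=\Xi/\Pi,\qquad Z_{xx}(\omega,L)=\overline\Xi/\Pi.
\end{equation}

Let $\omega_e=2/(3\sqrt3)=0.3849\ldots$ For $\omega\in[-\omega_e,\omega_e]$, the roots $\kappa_j$ are real. For $\omega\ge\omega_e$, they are $-2\varrho$ and $\varrho\pm i\vs$, where $\vs=\vs(\omega)\ge0$ and
\begin{equation}\label{param}
\omega=\omega_e\sqrt{1+\vs^2}\,(1+4\vs^2),\qquad\varrho=\sqrt{\frac{1+\vs^2}3},\qquad\frac{d\varrho}{d\omega}=\frac1{6+8\vs^2}.
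\end{equation}
Isolating the root $\kappa=\varrho-i\vs$ and setting $\gamma=-i\kappa/(3\kappa^2-1)$, we get, for $\vs\ge10^{-3}$,
\begin{equation}\label{Xi-asym}
\Xi(\omega)=\gamma(\omega)e^{L(\vs+i\varrho)}\big(1+O(e^{-L\vs})\big),\qquad|\gamma|\asymp\vs^{-1},\qquad|\gamma'/\gamma|\lesssim\vs^{-3}.
\end{equation}

The next lemma is a variant of the description of loops in \cite[Section 2]{CKN}.

\begin{lemma}\label{lem-PW}
For $y\in\cY(-T/2,T/2)$, there is a smooth function $f$ supported in $[-T/2,T/2]$ such that $\hat y(\omega,x)=\hat f(\omega)Z(\omega,x)$.
\end{lemma}

\begin{proof}
We have $\hat y=\hat y_x(\omega,0)G_x+\hat y_{xx}(\omega,0)G$ and $\hat y(\omega,L)=0$. Thus $\hat y=FZ$ with
\[
F=\Pi\,\hat y_{xx}(\cdot,0)/\Xi=-\Pi\,\hat y_x(\cdot,0)/\Xi_0.
\]
These two expressions show that $F$ is entire. Since $\Xi$ has order less than $1$, division by $\Xi$ does not increase the exponential type, by the minimum modulus theorem \cite{Boas}. So $F$ has type at most $T/2$. It decreases rapidly on $\mR$ by \eqref{Xi-asym}. We conclude by the Paley--Wiener theorem.
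\end{proof}

Given $p>0$ and $f$, denote $\omega_\pm=\omega\pm p/2$ and
\[
\langle S\rangle_f=\frac1{2\pi}\Re\int_\mR S(\omega)\hat f(\omega_+)\overline{\hat f(\omega_-)}\,d\omega.
\]

\begin{lemma}\label{lem-pos}
Let $f$ be supported in $[-\pi/(2p),\pi/(2p)]$, with $|\hat f(\omega)|\le C_fe^{-c_f|\omega|^{1/2}}$ on $\mR$ for some $C_f,c_f>0$. If $S$ is entire of order at most $1/3$ and $S\ge0$ on $\mR$, then $\langle S\rangle_f\ge0$.
\end{lemma}

\begin{proof}
For a real polynomial $H$, Plancherel's theorem gives
\begin{equation}\label{Planch}
\big\langle H(\omega_+)H(\omega_-)\big\rangle_f=\int\cos(pt)\,|H(i\partial_t)f|^2\,dt\ge0.
\end{equation}
The set of finite sums of polynomials $H(\omega_+)H(\omega_-)$ is closed under multiplication. For $a,b\in\mR$, it contains
\[
(\omega-a)^2+b^2=(\omega_+-a)(\omega_--a)+(b^2+p^2/4).
\]
It thus contains all polynomials which are nonnegative on $\mR$, and the lemma holds for them.

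In general, $S$ is the pointwise limit of partial Hadamard products $S_j$. We group conjugate zeros, and take real zeros with their even multiplicity, so that $S_j\ge0$ on $\mR$. The products are bounded by $C_Se^{|\omega|^{2/5}}$ uniformly in $j$. The dominated convergence theorem applies.
\end{proof}

The following two lemmas are proved in the appendix. The exponential rate in the first one is optimal, see \cite{BW07}.

\begin{lemma}\label{lem-Wirt}
Let $n\ge2$, and let $f$ be smooth and supported in $[-T/2,T/2]$. Then
\[
\|f^{(n)}\|_{L^2}^2\ge\Big(\frac{4n}{eT}\Big)^{2n}\|f\|_{L^2}^2,\qquad\int\cos\Big(\frac{\pi t}T\Big)|f^{(n)}|^2\,dt\ge\frac1{12}\Big(\frac{4n}{eT}\Big)^{2n}\|f\|_{L^2}^2.
\]
\end{lemma}

\begin{lemma}\label{lem-num}
Let $\ell\ge0.66$. There exist $\nu\asymp\sqrt\ell$ and $\vs_2\asymp\sqrt\ell$, with $\vs_2\ge0.003$, such that $\Omega:=1.47\,\nu\ell>\omega_e$ and
\[
3+4\vs_2^2\ge1.53\,\ell,\qquad\vs(\omega)\ge\vs_2+\nu\ln(\omega/\Omega)\ \mbox{ for }\omega\ge\Omega.
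\]
\end{lemma}

\subsection{Proof of Proposition \ref{pro-one}}
Write $p=p_m$, $T=\pi/p$, and $\zeta_m=e^{i\vartheta}$ with $\vartheta\in\{0,2\pi/3,4\pi/3\}$. We show that
\[
Q_\Psi\ge0\mbox{ on }\cY(-T/2,T/2)\quad\mbox{ for }\Psi=\Im\big(e^{i\vartheta/2}\overline{\Psi_m}\big).
\]
Let $y$ be such a loop, and let $f$ be given by Lemma \ref{lem-PW}. After convolving $y$ with a narrow rescaling of $\chi$, we may assume that $f$ satisfies the hypotheses of Lemma \ref{lem-pos}. A subscript $\pm$ denotes evaluation at $\omega_\pm$.

\smallskip
\noindent{\it Step 1: The symbol.} If $\cL Y_1=\cL Y_2=0$, then $\cL(Y_1Y_2)=3(Y_{1,x}Y_{2,x})_x$. It follows that
\[
\frac d{dt}\int_0^L\overline{\Psi_m}Y_1Y_2\,dx=-3\int_0^L\overline{\Psi_{m,x}}Y_{1,x}Y_{2,x}\,dx-\big[\overline{\Psi_{m,xx}}Y_1Y_2\big].
\]
For real $\omega$, take $Y_1=Y_+$ and $Y_2=\overline{Y_-}$, where $Y=e^{-i\omega t}(Z_{xx}+Z)/(i\omega)$. Then $Y_x=e^{-i\omega t}Z$, and the left-hand side vanishes. By \eqref{Z-trace},
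\begin{equation}\label{def-S}
3\int_0^L\overline{\psi_m'}\,Z_+\overline{Z_-}\,dx=2ie^{-i\vartheta/2}S(\omega),\qquad S(\omega):=\frac{\Im\big(e^{i\vartheta/2}\,\Xi_+\overline{\Xi_-}\big)}{\omega_+\omega_-\Pi_+\Pi_-}.
\end{equation}
On $\mR$, we have $\overline{Z(\omega,\cdot)}=Z(-\omega,\cdot)$ and $\overline{\Xi(\omega)}=\Xi(-\omega)$. Hence $S$ extends to an even entire function of order at most $1/3$. Plancherel's theorem gives
\[
Q_\Psi(y)=\tfrac13\langle S\rangle_f.
\]

\noindent{\it Step 2: Bounds for the symbol.} With $d=k_m-l_m$, formula \eqref{def-p} gives
\begin{equation}\label{def-ell}
\ell:=\frac LT=\frac{2d}3\Big(1-\frac{d^2}{3N_L}\Big).
\end{equation}
As $1\le d^2<N_L$, we have $0.66\le\ell\le L$ for large $L$. Let $\nu$, $\vs_2$, and $\Omega$ be given by Lemma \ref{lem-num}. Set $\vs_1=0.999\,\vs_2$, so that $3+4\vs_1^2\ge1.52\,\ell$. Define $\omega_1\le\Omega$ by $\vs(\omega_1)=\vs_1$, and let $A=e^{L(\vs_1+\vs_2)}$.

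Assume that $\omega_-\ge\omega_1$. By \eqref{param},
\[
\frac{\pi\ell}{6+8\vs_+^2}\le L(\varrho_+-\varrho_-)\le\frac{\pi\ell}{6+8\vs_-^2}\le\frac\pi{3.04}.
\]
By \eqref{Xi-asym}, the argument of $\Xi_+\overline{\Xi_-}$ is
\[
L(\varrho_+-\varrho_-)+O\big(p\vs_-^{-3}+e^{-L\vs_-}\big)=L(\varrho_+-\varrho_-)\big(1+o(1)\big),
\]
uniformly as $L\to\infty$. It thus lies in $[c\vs_-^{-2},\pi/3.02]$. Since $0\le\vartheta/2\le2\pi/3$, the numerator of $S$ is at least $c\vs_-^{-4}e^{2L\vs_-}$. The denominator lies in $(0,\omega_+^{4n_L+2}]$. Hence
\begin{equation}\label{S-low}
S(\omega)\ge c\,e^{2L\vs_-}\omega_+^{-4n_L-4}>0\quad\mbox{ for }\omega_-\ge\omega_1.
\end{equation}

Next, consider the complex numbers $\omega$ at distance $L^{-3}$ from the real segment $|\omega|\le\omega_1+p/2$. This segment contains all zeros of the denominator of $S$, so the denominator has modulus at least $L^{-3(4n_L+2)}$. When $\omega$ moves by $L^{-3}$, each root of $\kappa-\kappa^3=\omega$ stays within $1/L$ of a former root. Moreover, $\vs(\omega_1+p)\le\vs_1+Cp/\vs_1^2\le\vs_1+C/L$. By \eqref{G-bound} and the maximum principle,
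\begin{equation}\label{S-up}
|S(\omega)|\le L^{Cn_L}e^{2L\vs_1}\le A\quad\mbox{ for real }|\omega|\le\omega_1+p/2.
\end{equation}

\noindent{\it Step 3: A polynomial minorant.} Let $n=\lfloor\nu L\rfloor-2n_L-2$. Since $np/\Omega\le\pi/1.47$, we have $(1+p/\Omega)^n\le C_0:=e^3$.

For $\omega_-\ge\Omega$, Lemma \ref{lem-num} and \eqref{S-low} yield
\[
S(\omega)\ge L^{-Cn_L}e^{2L\vs_2}\Big(\frac{\omega_-}\Omega\Big)^{2n}\ge A\Big(\frac{\omega_+\omega_-}{\Omega^2}\Big)^n.
\]
For $|\omega|\le\Omega+p/2$, we have $S\ge-A$ by \eqref{S-low} and \eqref{S-up}, and $|\omega_+\omega_-/\Omega^2|^n\le C_0$. As $S$ is even,
\[
S(\omega)\ge A\Big(\Big(\frac{\omega_+\omega_-}{\Omega^2}\Big)^n-C_0-1\Big)\quad\mbox{ on }\mR.
\]
Apply Lemma \ref{lem-pos} to the difference of the two sides. By \eqref{Planch} and Lemma \ref{lem-Wirt},
\[
\langle S\rangle_f\ge A\Big(\frac1{12}\Big(\frac{4n}{eT\Omega}\Big)^{2n}-C_0-1\Big)\|f\|_{L^2}^2.
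\]
As $L\to\infty$, we have $n\to\infty$ and $4n/(eT\Omega)\to4/(1.47e)>1$, uniformly in $m$. The right-hand side is therefore nonnegative for large $L$. The proof is complete. \qed

\subsection{Proof of Proposition \ref{pro-many}}
We are in Case B. Let $T<T^\sharp$ and $I=(-T/2,T/2)$. By \eqref{def-ell}, $T\le\sum\pi/p_m\le L^{3/5}$ for large $L$. Choose $\Psi\in\cF$ such that
\[
w:=w_\Psi=\sum_{\mu\in\{\pm p_m\}}c_\mu e^{i\mu t}\ge0\mbox{ in }I,\qquad\max_\mu|c_\mu|=1.
\]
Let $y\in\cY(I)$, $\phi=\phi_y$, and $E^2=\int_I\int_0^Lw\phi_x^2$. We will show that the other terms of \eqref{def-B} are dominated by $E^2$, although $w$ may vanish.

\smallskip
\noindent{\it Step 1: A bound for $\hat y$.} For a function $g$ of $t$ alone, $\cL(gy)=g'y$. Choose $\mu$ with $|c_\mu|=1$. Then
\[
c_\mu e^{i\mu t}y=\prod_{\mu'\ne\mu}\frac{\cL-i\mu'}{i(\mu-\mu')}\,(wy),\qquad wy=3(\partial_x^2+1)(\mathbf 1_Iw\phi_x).
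\]
By \eqref{def-p}, $|\mu-\mu'|\ge L^{-3}$. Test these identities against $e^{i(\omega-\mu)t}g(x)$, with $\omega\in\mR$ and $g\in C_c^\infty(0,L)$. This gives
\[
\Big|\int_0^Lg\,\hat y(\omega,\cdot)\,dx\Big|\le(L\jo)^{Cn_L}\|g\|_{H^{6n_L}}E.
\]
Every $v\in C^3([0,1])$ satisfies
\[
\|v\|_{C^2}\lesssim\max_{0\le i\le2}\Big|\int_0^1x^i\chi v\,dx\Big|+\|v'''\|_{L^\infty}.
\]
Apply this to $v(x)=\hat y(\omega,x_0+rx)$ with $r=c\jo^{-1/3}$. Since $v'''=i\omega r^3v-r^2v'$, the last term is absorbed if $c$ is small. We obtain
\begin{equation}\label{hy-1}
\|\hat y(\omega,\cdot)\|_{C^2}\le(L\jo)^{Cn_L}E\quad\mbox{ for }\omega\in\mR.
\end{equation}

\noindent{\it Step 2: Low frequencies.} Let $f$ be given by Lemma \ref{lem-PW}. By \eqref{Z-trace}, \eqref{Xi-asym}, and \eqref{hy-1}, we have $|\hat f(\omega)|\le e^{-cL|\omega|^{1/3}}E$ for real $|\omega|\ge1$. With $n=\lfloor L^{11/10}\rfloor$, Lemma \ref{lem-Wirt} gives
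\[
L^{n/2}\|f\|_{L^2}\le\|f^{(n)}\|_{L^2}\le\|f\|_{L^2}+(Cn/L)^{3n}E.
\]
Since $(n/L)^3\le L^{3/10}$, it follows that $\|f\|_{L^2}\le e^{-n}E$.

We also have $\|Z(\omega,\cdot)\|_{C^1}\le e^{CL\jo^{1/3}}$. This follows from \eqref{G-bound} for $|\omega|\ge2$, where $|\Pi|\ge1$, and then from the maximum principle for $|\omega|\le2$. Hence
\begin{equation}\label{hy-2}
\|\hat y(\omega,\cdot)\|_{C^1}\le e^{-L}E\quad\mbox{ for real }|\omega|\le L^{1/4}.
\end{equation}
In particular, $\phi(T/2)=-\hat y(0,\cdot)/3$ has $C^1$-norm at most $e^{-L}E$.

\smallskip
\noindent{\it Step 3: Conclusion.} Divide $(0,L)$ into intervals $U$ with lengths in $[1/8,1/4]$. Let $\chi_U$ be the rescaling of $\chi$ to $U$ with integral $1$. Using the equation of $\hat y$ repeatedly, we have, for every $j$,
\[
\Big|\int\chi_U\hat y\,dx\Big|=|\omega|^{-j}\Big|\int\hat y\,(\partial_x+\partial_x^3)^j\chi_U\,dx\Big|\le C^{j+1}(3j)!^2|\omega|^{-j}\|\hat y(\omega,\cdot)\|_{L^\infty}.
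\]
The best choice of $j$ gives the factor $Ce^{-c|\omega|^{1/6}}$. Combine this with \eqref{hy-1} for $|\omega|\ge L^{1/4}$, and use \eqref{hy-2} otherwise. Since $n_L\le L^{1/100}$, Fourier inversion gives $|\int\chi_Uy(t)\,dx|\le L^{-10}E$ for large $L$. Therefore $|\int\chi_U\phi(t)\,dx|\le L^{-9}E$. By Poincar\'e's inequality on each $U$,
\[
\|\phi(t)\|_{L^2}^2\le\tfrac18\|\phi_x(t)\|_{L^2}^2+2L^{-17}E^2\quad\mbox{ for all }t.
\]
Finally, Lemma \ref{lem-loop} and $0\le w\le2n_L$ yield
\[
Q_\Psi(y)\ge\int_Iw\Big(\tfrac12\|\phi_x\|_{L^2}^2-\tfrac32\|\phi\|_{L^2}^2-\tfrac12\|\phi(T/2)\|_{H^1}^2\Big)\,dt\ge\tfrac14E^2\ge0.
\]
Thus $T_*\ge T$. The proof is complete. \qed

\appendix

\section{Proof of Lemma \ref{lem-Wirt}}
By scaling, assume that $T=2$. Let $P_j$ be the Legendre polynomials. The functions $P_j^n=(1-t^2)^{n/2}P_j^{(n)}$, $j\ge n$, form an orthogonal basis of $L^2(-1,1)$, and
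\[
\|P_j^n\|^2=\frac{(j+n)!}{(j-n)!}\|P_j\|^2\ge(2n)!\,\|P_j\|^2.
\]
With $g=(1-t^2)^{-n/2}f$, we have $\int f^{(n)}P_j=(-1)^n\int gP_j^n$. Parseval's identity gives
\[
\|f^{(n)}\|^2\ge(2n)!\,\|g\|^2\ge(2n)!\,\|f\|^2\quad\mbox{ for }n\ge1.
\]
As $(2n)!\ge(2n/e)^{2n}$, the first inequality follows.

The function $f^{(n-1)}$ is orthogonal to $P_j$ for $j<n-1$. By Legendre's equation,
\[
\int(1-t^2)|f^{(n)}|^2\,dt\ge n(n-1)\|f^{(n-1)}\|^2\ge n(n-1)(2n-2)!\,\|f\|^2\ge\tfrac16(2n)!\,\|f\|^2.
\]
The second inequality follows from $\cos(\pi t/2)\ge(1-t^2)/2$. \qed

\section{Proof of Lemma \ref{lem-num}}
\noindent{\it Case 1: $0.66\le\ell\le1.9$.} Take $\nu=0.4$ and $\vs_2=0.003$. Then $\Omega\ge0.388$ and $3\ge1.53\,\ell$. By \eqref{param},
\[
\frac{d\ln\omega}{d\vs}=\frac\vs{1+\vs^2}+\frac{8\vs}{1+4\vs^2}\le\frac52.
\]
Hence $\vs\ge\nu\ln(\omega/\omega_e)$. We conclude since $\nu\ln(\Omega/\omega_e)\ge0.4\ln(0.388/0.385)\ge0.003$.

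\smallskip
\noindent{\it Case 2: $\ell\ge1.9$.} Take $\nu=0.31\sqrt\ell$ and $\vs_2=0.619\sqrt\ell-0.46/\sqrt\ell$. Then $\vs_2\ge0.37\sqrt\ell$ and $4\vs_2^2\ge1.53\,\ell-2.3$.

Set $r=\frac{\sqrt3}2\omega^{1/3}$, and let $r_0$ be its value at $\Omega=0.4557\,\ell^{3/2}$. Then $r_0\ge0.666\sqrt\ell$. By \eqref{param} and the arithmetic-geometric mean inequality,
\[
r^6=(\vs^2+1)(\vs^2+1/4)^2\le(\vs^2+1/2)^3.
\]
For $r\ge r_0$, since $r_0^2\ge0.842$, we get
\[
r-\vs\le r_0-\sqrt{r_0^2-1/2}\le\frac1{2\cdot1.637\,r_0}\le\frac{0.46}{\sqrt\ell}.
\]
On the other hand, $\ln x\le x-1$ and $\ln(3\nu/r_0)\le\ln(0.93/0.666)\le0.334$. Thus
\[
\nu\ln\frac\omega\Omega=3\nu\ln\frac r{3\nu}+3\nu\ln\frac{3\nu}{r_0}\le r-0.666\cdot3\nu\le r-0.619\sqrt\ell.
\]
Adding the last two inequalities gives the conclusion. \qed

\end{document}
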